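\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\epsilon}
\newcommand{\bY}{\mathbf Y}

\title{Antithetic multilevel Picard sampling for non-linear functionals\\ of McKean--Vlasov laws at the Monte Carlo rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
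Let $\mu_T$ be the law at time $T$ of a McKean--Vlasov SDE with interactions of order $p$, and let $\Phi:\cP_2(\R^d)\to\R$ be twice differentiable. We construct an estimator of $\Phi(\mu_T)$ with mean-square error $O(\eps^2)$ and cost $O(\eps^{-2})$, time discretisation included. We also construct an unbiased estimator with finite variance and finite expected cost. The order $p$ is arbitrary, the diffusion coefficient may depend on the state and on the law, and the coefficients need only one bounded H\"older derivative. The antithetic method of Szpruch and Tse costs $O(\eps^{-2-p})$, for constant diffusion and four derivatives. Later methods reach $O(\eps^{-2-\delta})$ for additive noise or for interaction through finitely many moments, and $O(\eps^{-4-\delta})$ for general pairwise kernels. Our estimator combines an antithetic Picard recursion with reflections of the Brownian increments, and uses neither derivatives nor L\'evy areas. As a by-product, we approximate the solution in $L^2$ at cost $O(\eps^{-2-\delta})$ for Lipschitz coefficients and non-constant diffusion, which answers a question of Neufeld, Nguyen and Schmocker.
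\end{abstract}

\section{Introduction}

Consider the McKean--Vlasov SDE
\begin{equation}\label{eq:mkv}
X(t)=\xi+\int_0^t b(X(s),\mu_s)\,ds+\int_0^t\sigma(X(s),\mu_s)\,dW(s),\qquad \mu_s=\mathrm{Law}(X(s)),
\end{equation}
on $[0,T]$, where $W$ is a $d$-dimensional Brownian motion independent of $\xi\sim\nu$. We want to compute $\Phi(\mu_T)$ with mean-square error $O(\eps^2)$. If $\Phi$ were linear and $\mu_T$ could be sampled exactly, plain Monte Carlo would cost $O(\eps^{-2})$. In general, time has to be discretised, the law in the coefficients has to be estimated, and the non-linearity of $\Phi$ creates a bias. We show that the three errors can be controlled together at cost $O(\eps^{-2})$.

Our starting point is the work of Szpruch and Tse \cite{ST}. They compare a system of $2N$ particles with its two halves, as in \cite{HT}, and prove that the resulting antithetic difference has variance $O(N^{-2})$. For interactions of order $p$, this gives an implementable estimator of cost $O(\eps^{-2-p})$ when $\sigma$ is constant. Even if time stepping is free, their bound is $O(\eps^{-2}(\log\eps)^2)$ for $p=1$ and $O(\eps^{-1-p})$ for $p>1$. The multi-index bound $O(\eps^{-2}(\log\eps)^2)$ of Haji-Ali and Tempone \cite{HT} for pairwise interactions, and the bound $O(\eps^{-2-p})$ of Bao, Reisinger, Ren and Stockinger \cite{BRRS}, are conditional on assumed variance rates.

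Under Lipschitz assumptions, Hutzenthaler, Kruse and Nguyen \cite{HKN} obtained cost $O(\eps^{-2-\delta})$, for every $\delta>0$, for pairwise interactions and additive noise. They use the multilevel Picard method of \cite{EHJK}. Neufeld, Nguyen and Schmocker \cite{NNS} allowed a general pairwise kernel in $\sigma$, at cost $O(\eps^{-4-\delta})$, and asked for an algorithm of cost $O(\eps^{-2-\delta})$. The exponent $4+\delta$ persists in their recent work on jumps \cite{NNS2}. Bouillon and Samaey \cite{BS} recently proved the bound $O(\eps^{-2-\delta})$ for a variant of Ricketson's scheme \cite{Ri}, when the law enters only through finitely many expectations.

\paragraph{Recap of multilevel methods.}
Multilevel Monte Carlo \cite{Gi} writes the target as a telescoping sum and estimates each term separately. It achieves cost $O(\eps^{-2})$ when the product of the variance and the cost of a level decays geometrically. In that case, drawing the level at random removes the bias altogether \cite{RG,BG}. For the Euler particle system of \cite{ST}, the product is $N^{-2}N^{p+2}$. For a Picard scheme with branching number $m$, level $n$ has variance slightly above $m^{-n}$ and cost slightly above $m^n$, which explains the loss $\delta$. We keep the second cost and gain a fixed power of $m^{-n}$ in the variance. Two cancellations are needed.

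First, level $n$ is built as the average of $m$ copies of level $n-1$ plus a correction, so that the sampling error cancels to first order. This applies the antithetic device for nested expectations \cite{BHR,BG} at every step of the Picard iteration. For a fixed depth of nesting, the device was iterated in \cite{SW}. The time step depends on the level, as in \cite{HKN,Ri,BS}.

Second, the remaining first-order error is a sum of quadratic forms in Brownian increments. Giles and Szpruch \cite{GS} cancel such terms for ordinary SDEs by a Milstein correction and a swap of neighbouring increments. In a Picard iteration, many time scales contribute at once. We cancel them simultaneously by averaging over reflections that preserve the path on a much coarser grid. The signs are taken from a Hadamard matrix, as in balanced half-sampling \cite{Mc}.

\medskip
\emph{Notations.} We write $|\cdot|$ for Euclidean and Hilbert--Schmidt norms, and $\|\cdot\|_q$ for the norm of $L^q(\mathbb P)$. The set $\cP_q(\R^d)$ consists of the laws with a finite $q$th moment, $W_2$ is the Wasserstein distance, and $\fm(\mu)=(\int|x|^2d\mu)^{1/2}$. For a signed measure $\pi$ of total mass zero,
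\[
|\pi|_1=\sup\Big\{\int f\,d\pi:\mathrm{Lip}(f)\le1\Big\},\qquad
|\pi|_*=\sup\Big\{\int f\,d\pi:\mathrm{Lip}(f)\le1,\ \mathrm{Lip}(\nabla f)\le1\Big\}.
\]
Thus $|\pi|_*\le|\pi|_1$ and $|\mu-\mu'|_1\le\fm(\mu)+\fm(\mu')$. Constants $C$ may change from line to line, and never depend on levels, sample sizes, time or $\eps$. We write $x_n\preceq y_n$ if $\sup_n e^{-\varsigma n}x_n/y_n<\infty$ for every $\varsigma>0$.

\section{Main results}

\subsection{Antithetic sampling for i.i.d.\ random measures}

We assume the following of the functional; Appendix \ref{app} gives the precise definitions.
\begin{itemize}
\item[(Fun)] The L-derivatives $\partial_\mu\Phi$ and $\partial^2_\mu\Phi$ exist, and are bounded and Lipschitz in all their arguments.
\end{itemize}
This holds on the class $\cM_2$ of \cite{ST}, and hence on the class $\cM_4$ used in their complexity theorems for diffusions.

One sample of our scheme is a small cloud of points, so we need a version of the i.i.d.\ estimate of \cite{ST} for random measures.

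\begin{theorem}[Antithetic error on i.i.d.\ random measures]\label{thm:iid}
Assume \textup{(Fun)}. Let $\rho_1,\rho_2,\dots$ be i.i.d.\ random probability measures with $\|\fm(\rho_1)\|_4\le M$. Let $\rho^N$ be the average of the first $N$ of them and $\rho^{N,(2)}$ the average of the next $N$. Then
\[
\E\Big|\Phi(\rho^{2N})-\tfrac12\big(\Phi(\rho^N)+\Phi(\rho^{N,(2)})\big)\Big|^2\le\frac{C}{N^2},
\]
where $C$ depends only on $\Phi$ and $M$.
\end{theorem}

For Dirac masses, \cite{ST} proves this rate with eight moments and four linear functional derivatives. Their class of functionals and (Fun) are not nested.

\subsection{Antithetic multilevel Picard sampling for McKean--Vlasov SDEs}

Fix $p\ge1$, a kernel $K:(\R^d)^{p+1}\to\R^{d'}$ and a map $F=(F_0,F_1):\R^{d'}\to\R^d\times\R^{d\times d}$. We consider the coefficients
\begin{equation}\label{eq:coef}
\big(b(x,\mu),\sigma(x,\mu)\big)=F\Big(\int K(x,y_1,\dots,y_p)\,\mu(dy_1)\cdots\mu(dy_p)\Big).
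\end{equation}
Taking $F$ to be the identity gives the interactions of order $p$ in \cite{ST}. Taking $K(x,y)=(x,f(y))$ gives the equations in \cite{Ri,BS}. With $Z(t)=(t,W(t))$, equation \eqref{eq:mkv} becomes
\begin{equation}\label{eq:XV}
X(t)=\xi+\int_0^tF(V(s))\,dZ(s),\qquad V(t)=\int K(X(t),\mathbf y)\,\mu_t^{\otimes p}(d\mathbf y).
\end{equation}
We use the following assumptions.
\begin{itemize}
\item[(Lip)] $F$ and $K$ are Lipschitz.
\item[(Reg)] (Lip) holds, and $F,K$ have $\alpha$-H\"older gradients for some $\alpha\in(0,1]$.
\item[(Int)] $\nu\in\cP_6(\R^d)$.
\end{itemize}
Under (Lip), and for $\nu\in\cP_2(\R^d)$, equation \eqref{eq:XV} has a unique strong solution.

The hypotheses of the complexity theorems for diffusions in \cite{ST} imply (Int), since twelve moments are assumed there. They also imply (Reg) with $\alpha=1$, once the kernels are symmetrised in $y_1,\dots,y_p$. Indeed, by polarisation the symmetrised kernel of $b$ equals
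\[
\frac1{p!}\sum_{\emptyset\ne S\subset\{1,\dots,p\}}(-1)^{p-|S|}|S|^p\,b\Big(x,\frac1{|S|}\sum_{i\in S}\delta_{y_i}\Big).
\]
This has a bounded Lipschitz gradient as soon as $\partial_xb$ and $\partial_\mu b$ are bounded and Lipschitz. The same applies to $\sigma$.

\paragraph{The Picard tree.}
Fix an integer $m\ge2$. \emph{Grid $n$} is the uniform grid of $[0,T]$ with step $h_n=Tm^{-n}$, and $\eta_nt=h_n\lfloor t/h_n\rfloor$. A \emph{driver} is a pair $\omega=(\xi,W)$ distributed as in \eqref{eq:mkv}.

\begin{definition}\label{def:tree}
A \emph{tree of level $n$} with driver $\omega$ produces a step process $V_n$, together with
\[
X_n(t)=\xi+\int_0^tF(V_n(s))\,dZ(s),\qquad Y_n(t)=X_n(\eta_nt).
\]
A tree of level $0$ is a single node, and $V_0=0$. For $n\ge1$, the root has $m+p+1$ children, each the root of a tree of level $n-1$:
\begin{itemize}
\item $m$ \emph{copies}, marked by a superscript $k\in\{1,\dots,m\}$, all with driver $\omega$;
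\item $p+1$ \emph{partners}, marked by a superscript $[a]$, $0\le a\le p$. Partner $0$ has driver $\omega$, and each other partner receives a new driver.
\end{itemize}
The new drivers in the whole tree are independent of each other and of $\omega$. Let $\bY_{n-1}=(Y^{[a]}_{n-1})_{a=0}^p$ collect the outputs of the partners. Let $\bY^k_{n-2}=(Y^{[a],k}_{n-2})_{a=0}^p$ collect the outputs of the $k$th copy of each partner. Then
\begin{equation}\label{eq:rec}
V_n=\frac1m\sum_{k=1}^mV^k_{n-1}+D_n,\qquad D_n=K(\bY_{n-1})-\frac1m\sum_{k=1}^mK(\bY^k_{n-2}),
\end{equation}
where the last sum is omitted for $n=1$.
\end{definition}

The process $V_n$ is constant on the cells of grid $n$. Hence $Y_n$ is a finite sum that uses $W$ on grid $n$ only.

\paragraph{The reflections.}
Now let $m$ be a power of two. For $n\ge1$, put
\begin{equation}\label{eq:param}
r=\Big\lfloor\frac{n}{2\sqrt{\log(n+3)}}\Big\rfloor,\qquad R=m^r,\qquad H=h_{\lfloor n/2\rfloor},\qquad J=H/h_{n-r}.
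\end{equation}
Since $r\le n/2$, each cell of length $H$ (a \emph{coarse cell}) consists of $J$ cells of grid $n-r$ (\emph{blocks}). Each block consists of $R$ cells of grid $n$. Let $(s_{gi})_{g,i\le R}$ be a Hadamard matrix, so that $s_{gi}=\pm1$ and $\sum_gs_{gi}s_{gi'}=0$ for $i\ne i'$.

Given a Brownian path and a coarse cell, let $u_{\beta i}$ be its increment over the $i$th cell of block $\beta$. The $g$th reflection acts in every coarse cell by
\begin{equation}\label{eq:refl}
u_{\beta i}\longmapsto u_{\cdot i}+s_{gi}(u_{\beta i}-u_{\cdot i}),\qquad u_{\cdot i}=\frac1J\sum_{\beta=1}^Ju_{\beta i}.
\end{equation}
It leaves the Brownian bridges inside the cells of grid $n$ unchanged. For each $i$, \eqref{eq:refl} is an orthogonal map that preserves $\sum_\beta u_{\beta i}$. The reflected path is therefore a Brownian motion, and it agrees with the original one at multiples of $H$.

The \emph{spine} of a tree of level $n$ is the set of nodes reached from the root by passing to a partner at most $r$ times, and never to a copy. Let $\tau_g$ apply the $g$th reflection to the Brownian motions that drive spine nodes, leaving all other random inputs unchanged. We run the tree once for each $g$ and set
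\begin{equation}\label{eq:rho}
\rho_n^+=\frac1R\sum_{g=1}^R\delta_{X_n(T)\circ\tau_g},\qquad
\rho_n^-=\frac1{Rm}\sum_{g=1}^R\sum_{k=1}^m\delta_{X^k_{n-1}(T)\circ\tau_g}.
\end{equation}
At level $0$ we take $\rho_0^+=\delta_{X_0(T)}$ and $\rho_0^-=\delta_0$. From $N$ independent copies $(\rho^+_{n,i},\rho^-_{n,i})$ of the pair, we form
\begin{equation}\label{eq:est}
G_{n,N}=\Phi\Big(\frac1N\sum_{i=1}^N\rho^+_{n,i}\Big)-\Phi\Big(\frac1N\sum_{i=1}^N\rho^-_{n,i}\Big),\qquad
\cA=\Phi(\delta_0)+\sum_{n=0}^LG_{n,N_n}.
\end{equation}

\subsubsection{Complexity analysis}

Each arithmetic operation, each evaluation of $F$ or $K$, and each draw from $\nu$ or from a standard scalar distribution costs one unit. Evaluating $\Phi$ at an empirical measure of $N$ points costs $N$ units, as in the i.i.d.\ analysis of \cite{ST}. Their analysis of diffusions does not charge for $\Phi$.

The first result concerns a single tree, without reflections.

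\begin{theorem}[Strong error]\label{thm:strong}
Assume \textup{(Lip)} and $\nu\in\cP_q(\R^d)$ with $q\ge2$. Put $\Lambda=1+\|\xi\|_q+|F(0)|+|K(0)|$, and let $(X,V)$ solve \eqref{eq:XV} with the driver of the root. Then, for all $n\ge0$ and $t\le T$,
\begin{equation}\label{eq:strong}
\|V_n(t)-V(t)\|_q+\|X_n(t)-X(t)\|_q+\|Y_n(t)-X(t)\|_q\le C\Lambda\,m^{-n/2}e^{C\sqrt n}.
\end{equation}
Computing $V_n$ and $Y_n$ takes at most $C(m+p+1)^n$ evaluations of $F$ and $K$, random vectors and vector operations. The constant $C$ depends only on $q,m,p,T$ and the Lipschitz constants.

Consequently, for each $\delta>0$ there is an $m$ for which an error $\eps\le1$ in \eqref{eq:strong} is reached with $C_\delta(\Lambda/\eps)^{2+\delta}$ such operations. The constant $C_\delta$ is independent of $d$ and $d'$.
\end{theorem}

With $p=1$ and $F$ the identity, this is the bound asked for in \cite{NNS}, including polynomial dependence on the dimension. Appending a Lipschitz function $f(y_1)$ to $K$ makes $\int f\,d\mu_t$ a component of $V(t)$. The theorem therefore also extends the estimate of \cite{BS} to general kernels.

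The second result supplies the gain in variance.

\begin{theorem}[Size of the antithetic difference]\label{thm:var}
Assume \textup{(Reg)} and \textup{(Int)}, and let $m$ be a power of two. Then
\[
\big\|\,|\rho_n^+-\rho_n^-|_*\big\|_3\preceq m^{-n(2+\alpha)/4},\qquad \big\|W_2(\rho_n^+,\rho_n^-)\big\|_2\preceq m^{-n/2}.
\]
The cost of $G_{n,N}$ is at most $Nc_n$, where $c_n\preceq(m+p+1)^n$.
\end{theorem}

Our main result follows from these estimates.

\begin{theorem}[Optimal complexity]\label{thm:main}
Assume \textup{(Reg)}, \textup{(Int)} and \textup{(Fun)}. Let $m$ be a power of two with $m^{1+\alpha/4}>m+p+1$.
\begin{itemize}
\item[(i)] Fix $\kappa\in(m+p+1,\,m^{1+\alpha/4})$. For $\eps\in(0,1)$, take $L=\lceil\log_\kappa\eps^{-2}\rceil$ and $N_n=\lceil\eps^{-2}\kappa^{-n}\rceil$ in \eqref{eq:est}. Then
\[
\E\big[(\cA-\Phi(\mu_T))^2\big]\le C\eps^2,\qquad \mathrm{Cost}(\cA)\le C\eps^{-2}.
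\]
\item[(ii)] The estimator $\mathcal U$ in \eqref{eq:U} satisfies $\E\,\mathcal U=\Phi(\mu_T)$, and has finite variance and finite expected cost.
\end{itemize}
\end{theorem}

For instance, $m=8$ is admissible when $\alpha=1$ and $p\le4$. The exponent $2$ is optimal for algorithms that see $\nu$ only through samples. Indeed, the case $b=\sigma=0$ contains the estimation of a Bernoulli mean, which classically requires order $\eps^{-2}$ samples. Table \ref{tab} compares the available bounds.

\begin{table}[ht]
\centering\small
\caption{Cost of a root-mean-square error $\eps$, time discretisation included.}\label{tab}
\medskip
\begin{tabular}{|l|l|l|l|l|l|}
\hline
Method&Interaction&Diffusion&Coefficients&Target&Cost\\\hline
\cite{ST}&order $p$&constant&$\cM_4$&$\Phi(\mu_T)$, $\Phi\in\cM_4$&$\eps^{-2-p}$\\
\cite{HKN}&pairwise&constant&Lipschitz&$X(t)$&$\eps^{-2-\delta}$\\
\cite{NNS}&pairwise&general&Lipschitz&$X(t)$&$\eps^{-4-\delta}$\\
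\cite{BS}&moments&general&Lipschitz&$\int f\,d\mu_T$&$\eps^{-2-\delta}$\\\hline
Theorem \ref{thm:strong}&\eqref{eq:coef}&general&Lipschitz&$X(t)$, $\int f\,d\mu_t$&$\eps^{-2-\delta}$\\
Theorem \ref{thm:main}&\eqref{eq:coef}&general&$C^{1,\alpha}$&$\Phi(\mu_T)$, (Fun)&$\eps^{-2}$\\\hline
\end{tabular}
\end{table}

These bounds are asymptotic. The constants have not been optimised, and we make no claim about performance at moderate accuracy. We do not remove the loss $\delta$ for coefficients that are only Lipschitz.

\subsection{Outline of the paper}

Section \ref{sec:iid} proves Theorem \ref{thm:iid} and a companion estimate for pairs of random measures. Section \ref{sec:strong} proves Theorem \ref{thm:strong}. Section \ref{sec:refl} analyses the reflections and proves Theorem \ref{thm:var}. Section \ref{sec:cost} combines these results to prove Theorem \ref{thm:main}. Appendix \ref{app} contains the facts about derivatives in the measure variable that we use.

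\section{Antithetic estimates for i.i.d.\ random measures}\label{sec:iid}

We use the linear and bilinear forms $\Phi'(\mu)[\pi]$ and $\Phi''(\mu)[\pi,\pi']$ of Appendix \ref{app}. Biases are estimated by exchanging one sample, as in \cite{CST}, and variances by the Efron--Stein inequality. The two arguments are combined at first order in \cite[Appendix B]{CLRW}.

Let $\mu=\E\rho_1$. Let $\tilde\rho_1$ be a copy of $\rho_1$ independent of all the $\rho_i$, and put $\pi=\rho_1-\tilde\rho_1$. Replacing $\rho_1$ by $\tilde\rho_1$ turns $\rho^N$ into $\rho^N-\pi/N$. Let $G$ be a square-integrable symmetric function of $N$ i.i.d.\ samples, and let $\tilde G$ be its value after the first sample is redrawn. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} states that
\begin{equation}\label{eq:ES}
\mathrm{Var}(G)\le\tfrac N2\,\E|G-\tilde G|^2.
\end{equation}

\begin{lemma}\label{lem:bias}
Let $U$ have a linear functional derivative with $|U'(\cdot)[\pi']|\le C|\pi'|_1$ for all $\pi'$. Put $\mu^\lambda=(1-\lambda)\mu+\lambda\rho^N$. Then
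\begin{equation}\label{eq:bias1}
\E U(\rho^N)-U(\mu)=\frac12\int_0^1\E\Big(U'(\mu^\lambda)-U'\big(\mu^\lambda-\tfrac\lambda N\pi\big)\Big)[\pi]\,d\lambda.
\end{equation}
In particular, under \textup{(Fun)},
\begin{equation}\label{eq:bias2}
\E\Phi(\rho^N)-\Phi(\mu)=\frac1{2N}\int_0^1\!\!\int_0^1\lambda\,\E\,\Phi''\big(\mu^\lambda-\tfrac{s\lambda}N\pi\big)[\pi,\pi]\,ds\,d\lambda.
\end{equation}
\end{lemma}

\begin{proof}
The left side of \eqref{eq:bias1} equals $\int_0^1\E\,U'(\mu^\lambda)[\rho^N-\mu]\,d\lambda$. By symmetry we may replace $\rho^N-\mu$ by $\rho_1-\mu$. By the independence of $\tilde\rho_1$ we may then replace it by $\pi$. Exchanging $\rho_1$ and $\tilde\rho_1$ preserves the joint law and sends $(\mu^\lambda,\pi)$ to $(\mu^\lambda-\frac\lambda N\pi,-\pi)$. Averaging the two expressions gives \eqref{eq:bias1}. Then \eqref{eq:bias2} follows from \eqref{eq:der2}.
\end{proof}

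\begin{proof}[Proof of Theorem \ref{thm:iid}]
Put $\mathcal R_N=\Phi(\rho^N)-\Phi(\mu)-\Phi'(\mu)[\rho^N-\mu]$. The linear terms cancel in the antithetic difference, so it suffices to show that $\|\mathcal R_N\|_2\le C/N$. By \eqref{eq:bias2} and \eqref{eq:F2}, we have $|\E\mathcal R_N|\le C/N$. It remains to bound the variance.

Fix a deterministic $\pi_0$ of mass zero and let $U=\Phi'(\cdot)[\pi_0]$. Then $U'(\cdot)[\pi]=\Phi''(\cdot)[\pi_0,\pi]$. By \eqref{eq:ES} and \eqref{eq:F4}, $\mathrm{Var}\,U(\rho^N)\le C|\pi_0|_1^2/N$. Convexity of $W_2^2$ gives
\[
W_2\big(\mu^\lambda,\mu^\lambda-\tfrac\lambda N\pi\big)\le N^{-1/2}W_2(\rho_1,\tilde\rho_1).
\]
So \eqref{eq:bias1} and \eqref{eq:F3} bound the bias of $U(\rho^N)$ by $C|\pi_0|_1N^{-1/2}$. Hence
\begin{equation}\label{eq:first}
\big\|(\Phi'(\rho^N)-\Phi'(\mu))[\pi_0]\big\|_2\le C|\pi_0|_1N^{-1/2}.
\end{equation}

Let $\check\rho^N$ be $\rho^N$ with $\rho_1$ replaced by a third independent copy $\check\rho_1$. Then
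\[
N(\mathcal R_N-\tilde{\mathcal R}_N)=\int_0^1\Big(\Phi'\big(\rho^N-\tfrac sN\pi\big)-\Phi'(\check\rho^N)\Big)[\pi]\,ds+\big(\Phi'(\check\rho^N)-\Phi'(\mu)\big)[\pi].
\]
By \eqref{eq:F4}, the first term is at most $CN^{-1}(\fm(\rho_1)+\fm(\tilde\rho_1)+\fm(\check\rho_1))^2$ in absolute value. Its $L^2$ norm is therefore at most $C/N$. Since $\check\rho^N$ is independent of $\pi$, \eqref{eq:first} bounds the $L^2$ norm of the second term by $CN^{-1/2}$. Now \eqref{eq:ES} gives $\mathrm{Var}\,\mathcal R_N\le CN^{-2}$.
\end{proof}

The next estimate keeps the factor $N^{-1/2}$ and also uses the closeness of two random measures.

\begin{proposition}\label{prop:pair}
Assume \textup{(Fun)}. Let $(\rho_i^+,\rho_i^-)$, $i\ge1$, be i.i.d.\ pairs of random probability measures with means $\mu^\pm$. Suppose that
\[
\|\fm(\rho_1^\pm)\|_6\le M,\qquad \big\|\,|\rho_1^+-\rho_1^-|_*\big\|_3\le d_*,\qquad \|W_2(\rho_1^+,\rho_1^-)\|_2\le d_W,\qquad d_*\le d_W.
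\]
Put $G=\Phi(\rho^{+,N})-\Phi(\rho^{-,N})$ and $\gamma=\Phi(\mu^+)-\Phi(\mu^-)$. Then
\[
|\gamma|\le Cd_*,\qquad \|G-\gamma\|_2\le C\sqrt{d_*d_W/N},
\]
where $C$ depends only on $\Phi$ and $M$.
\end{proposition}

\begin{proof}
Redraw the first pair jointly, and put $\pi^\pm=\rho_1^\pm-\tilde\rho_1^\pm$. Below, $\zeta^+$ is a convex combination of $\mu^+$, $\tilde\rho_1^+$ and the $\rho_i^+$, with deterministic weights. The measure $\zeta^-$ is the same combination with minus signs. By convexity of $|\cdot|_*$ and of $W_2^2$,
\[
\big\|\,|\zeta^+-\zeta^-|_*\big\|_3\le d_*,\qquad\|W_2(\zeta^+,\zeta^-)\|_2\le d_W.
\]
We also have $\|\,|\pi^+-\pi^-|_*\|_3\le2d_*$ and $\|\,|\pi^\pm|_1\|_6\le2M$. By \eqref{eq:F4}, $|\gamma|$ and $|\E G|$ are at most $Cd_*$.

For the variance, take $\zeta^\pm=\rho^{\pm,N}-\frac sN\pi^\pm$. Then
\[
N(G-\tilde G)=\int_0^1\Big(\Phi'(\zeta^+)[\pi^+-\pi^-]+\big(\Phi'(\zeta^+)-\Phi'(\zeta^-)\big)[\pi^-]\Big)ds.
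\]
By \eqref{eq:F1}, \eqref{eq:F4} and H\"older's inequality, the right side has $L^2$ norm at most $Cd_*$. Hence $\mathrm{Var}\,G\le Cd_*^2/N$.

For the bias, apply \eqref{eq:bias2} with both signs and subtract. By \eqref{eq:F2} and \eqref{eq:F3},
\[
\big|\Phi''(\zeta^+)[\pi^+,\pi^+]-\Phi''(\zeta^-)[\pi^-,\pi^-]\big|
\le C\big(|\pi^+|_1+|\pi^-|_1\big)|\pi^+-\pi^-|_*+C|\pi^-|_1^2\,W_2(\zeta^+,\zeta^-).
\]
The right side has expectation at most $Cd_W$. Therefore
\[
|\E G-\gamma|\le C\min(d_*,d_W/N)\le C\sqrt{d_*d_W/N}.\qedhere
\]
\end{proof}

\section{Dimension-independent strong error of the Picard tree}\label{sec:strong}

Let $\cF_t$ be generated by all initial values in the tree and by all its Brownian motions up to time $t$. Every process in Definition \ref{def:tree} is adapted to this filtration. We use two consequences of the Burkholder--Davis--Gundy and Minkowski inequalities. For $q\ge2$, an adapted process $\Xi$ and martingale differences $M_i$,
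\begin{equation}\label{eq:BDG}
\Big\|\int_s^t\Xi\,dZ\Big\|_q^2\le C\int_s^t\|\Xi(u)\|_q^2\,du,\qquad \Big\|\sum_iM_i\Big\|_q^2\le C\sum_i\|M_i\|_q^2.
\end{equation}
Here $C$ depends only on $q$ and $T$. Together with Gronwall's lemma, \eqref{eq:BDG} gives
\begin{equation}\label{eq:apriori}
\|X(t)\|_q+\|V(t)\|_q\le C\Lambda,\qquad \|X(t)-X(s)\|_q+\|V(t)-V(s)\|_q\le C\Lambda|t-s|^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
A node of level $j$ and its descendants form a tree of level $j$. We compare each node with the exact solution for its own driver. The errors
\[
e_j(t)=\|V_j(t)-V(t)\|_q,\qquad y_j(t)=\|Y_j(t)-X(t)\|_q
\]
then depend only on the level. By \eqref{eq:BDG} and \eqref{eq:apriori},
\begin{equation}\label{eq:y}
\|X_j(t)-X(t)\|_q^2+y_j(t)^2\le C\int_0^te_j(s)^2ds+C\Lambda^2m^{-j}.
\end{equation}
Set $y_{-1}=\Lambda$. Since $K$ is Lipschitz, $\|D_j(t)\|_q\le C(y_{j-1}(t)+y_{j-2}(t))$ for all $j\ge1$.

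Let $n\ge1$. Let $\mathcal C_j$ be the set of the $m^{n-j}$ nodes of level $j$ reached from the root by passing only to copies. Iterating \eqref{eq:rec} gives
\[
V_n=\sum_{j=1}^nm^{j-n}\sum_{v\in\mathcal C_j}D_j^v.
\]
All these nodes have the driver $\omega$ of the root. The correction $D_j^v$ depends only on $\omega$ and on the new drivers attached to the partners of $v$ and to their descendants. These sets of new drivers are disjoint for distinct $v$. The corrections are thus conditionally independent given $\omega$.

Put $\Gamma_j(t)=\E[K(\bY_j(t))\mid\omega]$, where $\bY_j$ is the partner vector of a node of level $j+1$ with driver $\omega$. Put $\Gamma_{-1}=0$. Given $\omega$, each $\bY^k_j$ has the same law as $\bY_j$. Hence $\E[D_j^v(t)\mid\omega]=\Gamma_{j-1}(t)-\Gamma_{j-2}(t)$, and these terms telescope to
\[
\E[V_n(t)\mid\omega]=\Gamma_{n-1}(t).
\]
On the other hand, $V(t)=\E[K(X^{[0]}(t),\dots,X^{[p]}(t))\mid\omega]$, where $X^{[a]}$ is the exact solution for the driver of partner $a$. So $\|\Gamma_{n-1}(t)-V(t)\|_q\le Cy_{n-1}(t)$. Applying the second inequality in \eqref{eq:BDG} to the conditionally centred corrections, we get
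\[
e_n(t)^2\le Cy_{n-1}(t)^2+C\sum_{j=1}^nm^{j-n}\|D_j(t)\|_q^2\le C\sum_{j=-1}^{n-1}m^{j-n}y_j(t)^2.
\]

Put $f_n=m^ne_n^2/\Lambda^2$. By \eqref{eq:y}, and by \eqref{eq:apriori} for $n=0$, there is a constant $A$ such that
\[
f_n(t)\le A(n+1)+A\sum_{j<n}\int_0^tf_j(s)\,ds,\qquad n\ge0.
\]
For $\lambda>0$, the numbers $\bar f_n=\sup_te^{-\lambda t}f_n(t)$ therefore satisfy $\bar f_n\le A(n+1)+\frac A\lambda\sum_{j<n}\bar f_j$. By induction, $\bar f_n\le A(n+1)(1+A/\lambda)^n$. Choosing $\lambda=\sqrt{n+1}$ gives
\[
f_n(t)\le A(n+1)e^{(A+T)\sqrt{n+1}}.
\]
Together with \eqref{eq:y}, this proves \eqref{eq:strong}.

A node of level $j$ draws at most $p$ drivers on grid $j-1$ and performs $O(m^j)$ further operations. There are $(m+p+1)^{n-j}$ such nodes. Summing over $j$ gives the cost $C(m+p+1)^n$.

Finally, given $\delta>0$, choose $m$ and $\kappa<m$ with $m+p+1\le\kappa^{1+\delta/2}$. The error is then at most $C\Lambda\kappa^{-n/2}$. The least $n$ that makes this at most $\eps$ has $(m+p+1)^n\le C_\delta(\Lambda/\eps)^{2+\delta}$.
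\end{proof}

\section{Antithetic cancellation of the time discretisation error}\label{sec:refl}

In this section we assume (Reg) and (Int), and work with a tree of level $n$. The claims of Theorem \ref{thm:var} are asymptotic, and all the quantities in it are finite by Theorem \ref{thm:strong}. We may therefore take $n$ so large that $r\ge2$.

Put $T_l=lH$ and $\hat\eta=\eta_{\lfloor n/2\rfloor}$. For a function $\Xi$ of the drivers, let
\[
\overline\Xi=\frac1R\sum_{g=1}^R\Xi\circ\tau_g.
\]
Three properties follow from the definition of $\tau_g$.
\begin{itemize}
\item[(a)] It preserves the joint law of the drivers, so $\|\overline\Xi\|_q\le\|\Xi\|_q$.
\item[(b)] It preserves every initial value, and the value of every Brownian motion at the times $T_l$.
\item[(c)] If $\Xi$ is $\cF_{T_l}$-measurable, so is $\overline\Xi$.
\end{itemize}

\begin{lemma}\label{lem:Q}
Let $W$ and $W'$ be Brownian motions of the spine, possibly equal, and let $n-r+2\le j\le n$. Put
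\[
B(s)=W'(\eta_{j-1}s)-W'(\eta_{j-2}s),\qquad Q_l=\int_{T_l}^{T_{l+1}}B(s)\otimes dW(s).
\]
Then $\overline{Q_l}$ is centred, $\cF_{T_{l+1}}$-measurable and independent of $\cF_{T_l}$. Moreover, $\|\overline{Q_l}\|_6\le Ch_{n-r}$.
\end{lemma}

\begin{proof}
Let $u_{\beta i}$ and $v_{\beta i}$ be the increments of $W'$ and $W$ in the coarse cell, indexed as in \eqref{eq:refl}. Each cell of grid $j-2$ lies in a single block, so
\[
Q_l=\sum_{\beta=1}^J\sum_{(i,i')\in S}u_{\beta i}\otimes v_{\beta i'}.
\]
Here $(i,i')\in S$ means that positions $i$ and $i'$ lie in the same cell of grid $j-2$, with $i$ in an earlier cell of grid $j-1$ than $i'$. The set $S$ does not depend on $\beta$, and $i\ne i'$ on $S$.

Substitute \eqref{eq:refl} in both factors and expand. The terms containing exactly one sign vanish when summed over $\beta$. The term containing $s_{gi}s_{gi'}$ vanishes when summed over $g$. Therefore
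\[
\overline{Q_l}=\sum_{(i,i')\in S}\big(\sqrt J\,u_{\cdot i}\big)\otimes\big(\sqrt J\,v_{\cdot i'}\big).
\]
The family $(\sqrt J\,u_{\cdot i},\sqrt J\,v_{\cdot i})_{i\le R}$ has the law of the increments of $(W',W)$ in one block. So $\overline{Q_l}$ has the law of $\int_0^{h_{n-r}}B\otimes dW$. This integral is centred, and by \eqref{eq:BDG} its $L^6$ norm is at most $C(h_{n-r}h_{j-2})^{1/2}\le Ch_{n-r}$. Finally, $\overline{Q_l}$ depends only on increments within $[T_l,T_{l+1}]$.
\end{proof}

We also need an elementary expansion. If $\nabla\psi$ is $\alpha$-H\"older, then for any points $z,z_1,\dots,z_m,\hat z$,
\begin{equation}\label{eq:taylor}
\Big|\psi(z)-\frac1m\sum_k\psi(z_k)-\nabla\psi(\hat z)\Big(z-\frac1m\sum_kz_k\Big)\Big|
\le\frac Cm\sum_k|z-z_k|\big(|z-\hat z|+|z_k-\hat z|\big)^\alpha.
\end{equation}
This follows by integrating $\nabla\psi$ along each segment $[z_k,z]$.

\begin{proof}[Proof of Theorem \ref{thm:var}]
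For a node of level $j\ge1$, define
\[
I_j=F(V_j)-\frac1m\sum_kF(V^k_{j-1}),\qquad E_j(t)=X_j(t)-\frac1m\sum_kX^k_{j-1}(t)=\int_0^tI_j\,dZ.
\]
The main task is to bound $\overline{E_n(T)}$. We linearise the recursion for $E_j$ around a process that the reflections do not change.

\medskip\noindent\emph{Step 1: the reference process.}
To each driver attach the Euler scheme on the coarse grid that uses the true marginals. It is given by $\hat X(0)=\xi$ and
\[
\hat V(T_l)=\int K(\hat X(T_l),\mathbf y)\,\mu_{T_l}^{\otimes p}(d\mathbf y),\qquad
\hat X(T_{l+1})=\hat X(T_l)+F(\hat V(T_l))\big(Z(T_{l+1})-Z(T_l)\big).
\]
Extend $\hat X$ and $\hat V$ as step functions. They are used only in the proof, and by (b) they are invariant under every $\tau_g$. By \eqref{eq:BDG}, \eqref{eq:apriori} and Gronwall's lemma,
\[
\|\hat X(t)-X(t)\|_6+\|\hat V(t)-V(t)\|_6\le CH^{1/2}.
\]

Put $\chi=C_0m^{-(n-r)/2}e^{C_0\sqrt n}$ and $\theta=\chi+H^{1/2}$. Choose $C_0$ so that $\chi$ bounds the left side of \eqref{eq:strong}, with $q=6$, at every level between $n-r$ and $n$. Since $r=o(n)$,
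\begin{equation}\label{eq:sizes}
\chi\preceq m^{-n/2},\qquad\theta\preceq m^{-n/4},\qquad h_{n-r}\le C\chi^2,\qquad\theta\le C\theta^\alpha.
\end{equation}
For levels in this range, two outputs with the same driver differ by at most $2\chi$ in $L^6$. Each differs from the reference process by at most $C\theta$. In particular, $\|I_j(s)\|_6\le C\chi$ for $n-r<j\le n$.

Below, $O(x)$ denotes a term whose $L^3$ norm is at most $Cx$, uniformly in time, level and node.

\medskip\noindent\emph{Step 2: linearisation.}
Fix a spine node of level $j$, with $n-r+2\le j\le n$. Its partners belong to the spine. Let $\hat{\mathbf X}=(\hat X^{[a]})_{a=0}^p$ collect their reference processes. Apply \eqref{eq:taylor} to $F$ and to $K$, and use \eqref{eq:rec} and H\"older's inequality. This gives
\begin{align}
I_j(s)&=\nabla F(\hat V(s))\,D_j(s)+O(\chi\theta^\alpha),\label{eq:lin1}\\
D_j(s)&=\nabla K(\hat{\mathbf X}(s))\Big(\bY_{j-1}(s)-\frac1m\sum_k\bY^k_{j-2}(s)\Big)+O(\chi\theta^\alpha).\label{eq:lin2}
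\end{align}

Consider one partner, and omit its superscript $[a]$ for the moment. Since $\hat\eta s\le\eta_{j-2}s\le\eta_{j-1}s$,
\[
Y_{j-1}(s)-\frac1m\sum_kY^k_{j-2}(s)=E_{j-1}(\hat\eta s)+\int_{\hat\eta s}^{\eta_{j-2}s}I_{j-1}\,dZ+\int_{\eta_{j-2}s}^{\eta_{j-1}s}F(V_{j-1})\,dZ.
\]
By \eqref{eq:BDG}, the first integral is $O(H^{1/2}\chi)$. On the range of the second integral, $\hat V$ is constant and equal to $\hat V(s)$. Replacing $V_{j-1}$ by $\hat V(s)$ there causes an error $O(h_{j-2}^{1/2}\theta)$. The drift part of what remains is $O(h_{j-2})$. By \eqref{eq:sizes}, all three errors are $O(\chi\theta^\alpha)$.

Put
\[
B^{[a]}(s)=W^{[a]}(\eta_{j-1}s)-W^{[a]}(\eta_{j-2}s),\qquad A^a(s)=\nabla F(\hat V(s))\,\partial_aK(\hat{\mathbf X}(s)),
\]
where $\partial_a$ is the gradient in the argument of $K$ with index $a$. Substituting in \eqref{eq:lin1} and \eqref{eq:lin2}, we obtain
\begin{equation}\label{eq:lin3}
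I_j(s)=\sum_{a=0}^pA^a(s)\Big[E^{[a]}_{j-1}(\hat\eta s)+F_1(\hat V^{[a]}(s))B^{[a]}(s)\Big]+O(\chi\theta^\alpha).
\end{equation}
The linear maps $A^a(s)$ are bounded, constant on coarse cells, $\cF_{\hat\eta s}$-measurable and invariant under the $\tau_g$. The remainder is adapted, since every other term in \eqref{eq:lin3} is.

\medskip\noindent\emph{Step 3: averaging over the reflections.}
Integrate \eqref{eq:lin3} against $dZ=(ds,dW)$ on $[0,T_i]$. By \eqref{eq:BDG}, the remainder contributes $O(\chi\theta^\alpha)$.

The $ds$-integral of the term containing $B^{[a]}$ is a sum over the cells of grid $j-2$. On each cell, the coefficient is measurable at the left endpoint, and $B^{[a]}$ is centred and independent of the past. The summands are therefore martingale differences, each $O(h_{j-2}^{3/2})$. By \eqref{eq:BDG}, their sum is $O(h_{j-2})$, and hence $O(\chi\theta^\alpha)$.

The $dW$-integral of the same term is $\sum_{l<i}\tilde A^a_l[Q^a_l]$. Here $Q_l^a$ is as in Lemma \ref{lem:Q}, with $W'=W^{[a]}$. The linear map $\tilde A^a_l$ is built from $A^a(T_l)$ and $F_1(\hat V^{[a]}(T_l))$. It is $\cF_{T_l}$-measurable and invariant under the $\tau_g$, and $\|\tilde A^a_l\|_6\le C$. Thus
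\[
E_j(T_i)=\sum_{a=0}^p\sum_{l<i}\Big(A^a(T_l)\big[E^{[a]}_{j-1}(T_l)\big]\big(Z(T_{l+1})-Z(T_l)\big)+\tilde A^a_l[Q^a_l]\Big)+O(\chi\theta^\alpha).
\]
Now compose with $\tau_g$ and average over $g$. By (a), (b) and the invariance of the coefficients,
\begin{equation}\label{eq:avg}
\overline{E_j(T_i)}=\sum_{a=0}^p\int_0^{T_i}A^a(s)\Big[\overline{E^{[a]}_{j-1}(\hat\eta s)}\Big]dZ(s)+\sum_{a=0}^p\sum_{l<i}\tilde A^a_l\big[\overline{Q^a_l}\big]+O(\chi\theta^\alpha).
\end{equation}
The integrand in the first term is adapted, by (c). By Lemma \ref{lem:Q} and \eqref{eq:BDG}, the second term is $O(H^{-1/2}h_{n-r})$.

Let $\phi_j(t)$ be the maximum of $\|\overline{E_j(\hat\eta t)}\|_3^2$ over the spine nodes of level $j$. Put $\varepsilon_n=\chi\theta^\alpha+H^{-1/2}h_{n-r}$. From \eqref{eq:avg} and \eqref{eq:BDG},
\[
\phi_j(t)\le C\varepsilon_n^2+C\int_0^t\phi_{j-1}(s)\,ds,\qquad n-r+2\le j\le n.
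\]
Also $\phi_{n-r+1}\le C\chi^2$. Iterating $r-1$ times gives
\[
\phi_n(T)\le Ce^{CT}\varepsilon_n^2+C\chi^2\frac{(CT)^{r-1}}{(r-1)!}.
\]
By \eqref{eq:param}, $r\log r/n\to\infty$, so the last term decays faster than any exponential in $n$. By \eqref{eq:sizes}, $\varepsilon_n\preceq m^{-n(2+\alpha)/4}+m^{-3n/4}$. Since $\alpha\le1$, we conclude that
\begin{equation}\label{eq:Ebar}
\big\|\overline{E_n(T)}\big\|_3\preceq m^{-n(2+\alpha)/4}.
\end{equation}

\medskip\noindent\emph{Step 4: the measures and the cost.}
Let $f$ satisfy $\mathrm{Lip}(f)\le1$ and $\mathrm{Lip}(\nabla f)\le1$. Apply \eqref{eq:taylor} with exponent $1$, at the invariant point $\hat z=\hat X(T)$, and average over the reflections. The resulting bound does not depend on $f$, so
\[
|\rho_n^+-\rho_n^-|_*\le\big|\overline{E_n(T)}\big|+C\,\overline\Xi,\qquad
\Xi=\frac1m\sum_k|X_n-X^k_{n-1}|\big(|X_n-\hat X|+|X^k_{n-1}-\hat X|\big),
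\]
with all processes evaluated at $T$. Since $\|\overline\Xi\|_3\le C\chi\theta\preceq m^{-3n/4}$, the first claim follows from \eqref{eq:Ebar}. Coupling the atoms in \eqref{eq:rho} that have the same index $g$ gives $\|W_2(\rho_n^+,\rho_n^-)\|_2\le2\chi$. This is the second claim.

The spine has at most $(p+1)^r$ distinct drivers, which we sample on grid $n$. Every other driver is sampled only on the grid of the node that introduces it. For each $g$, the reflection costs $O((p+1)^rm^n)$ and the tree costs $O((m+p+1)^n)$. The Hadamard matrix costs $O(R^2)$. The two measures have $R$ and $Rm$ equally weighted atoms, so the evaluations of $\Phi$ cost $O(R)$ per sample. Since $r=o(n)$, the total cost per sample is $c_n\preceq(m+p+1)^n$.
\end{proof}

\section{Complexity and removal of the bias}\label{sec:cost}

Let $\mu^{(n)}$ be the law of $X_n(T)$, and put $\mu^{(-1)}=\delta_0$. The $\tau_g$ preserve the law of the drivers, so $\E\rho_n^+=\mu^{(n)}$ and $\E\rho_n^-=\mu^{(n-1)}$. By Theorem \ref{thm:strong}, $\|\fm(\rho_n^\pm)\|_6$ is bounded in $n$, and $|\mu^{(n)}-\mu_T|_1\to0$. Put $\gamma_n=\Phi(\mu^{(n)})-\Phi(\mu^{(n-1)})$. Then \eqref{eq:F4} gives
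\begin{equation}\label{eq:tele}
\Phi(\mu_T)=\Phi(\delta_0)+\sum_{n\ge0}\gamma_n.
\end{equation}
By Theorem \ref{thm:var}, Proposition \ref{prop:pair} applies at level $n$ with $d_*\preceq m^{-n(2+\alpha)/4}$ and $d_W\preceq m^{-n/2}$. Hence there are numbers $z_n$ such that
\begin{equation}\label{eq:level}
|\gamma_n|\le z_n,\qquad\|G_{n,N}-\gamma_n\|_2\le z_nN^{-1/2},\qquad z_n^2\preceq m^{-n(1+\alpha/4)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) By the choice of $\kappa$, both $\sum_nz_n\kappa^{n/2}$ and $\sum_nc_n\kappa^{-n}$ are finite. From \eqref{eq:tele} and \eqref{eq:level},
\[
\|\cA-\Phi(\mu_T)\|_2\le\sum_{n\le L}z_nN_n^{-1/2}+\sum_{n>L}z_n\le\big(\eps+\kappa^{-L/2}\big)\sum_{n\ge0}z_n\kappa^{n/2}\le C\eps.
\]
Since $\kappa^L\le\kappa\eps^{-2}$, the cost is at most
\[
C\sum_{n\le L}(\eps^{-2}\kappa^{-n}+1)c_n\le C\big(\eps^{-2}+\kappa^L\big)\sum_{n\ge0}c_n\kappa^{-n}\le C\eps^{-2}.
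\]

(ii) Put $\Delta_{n,0}=G_{n,1}$. For $j\ge1$, put
\[
\Delta_{n,j}=G_{n,2^j}-\tfrac12\big(G^{(1)}_{n,2^{j-1}}+G^{(2)}_{n,2^{j-1}}\big),
\]
where the last two terms use the two halves of the $2^j$ pairs in the first. By \eqref{eq:level}, $\|\Delta_{n,j}\|_2\le Cz_n2^{-j/2}$. We also have $\|\Delta_{n,j}\|_2\le C2^{-j}$, uniformly in $n$. For $j\ge1$ this is Theorem \ref{thm:iid}, applied to each sign. For $j=0$ it holds because $z_n$ is bounded. Taking a weighted geometric mean of the two bounds gives, for $\vartheta\in(0,1)$,
\begin{equation}\label{eq:mixed}
\E\Delta_{n,j}^2\le Cz_n^{2(1-\vartheta)}2^{-j(1+\vartheta)}.
\end{equation}

Choose $\vartheta\in(0,1)$ and $\kappa$ with $m+p+1<\kappa<m^{(1-\vartheta)(1+\alpha/4)}$. Independently of everything else, draw a pair of geometric indices $(\mathsf n,\mathsf j)$ with probabilities $P_{n,j}$ proportional to $\kappa^{-n}2^{-j(1+\vartheta/2)}$. Following the single-term randomisation of \cite{RG}, define
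\begin{equation}\label{eq:U}
\mathcal U=\Phi(\delta_0)+\frac{\Delta_{\mathsf n,\mathsf j}}{P_{\mathsf n,\mathsf j}}.
\end{equation}
By \eqref{eq:mixed} and \eqref{eq:level},
\[
\E\big(\mathcal U-\Phi(\delta_0)\big)^2=\sum_{n,j}\frac{\E\Delta_{n,j}^2}{P_{n,j}}\le C\sum_{n,j}\kappa^nz_n^{2(1-\vartheta)}2^{-j\vartheta/2}<\infty.
\]
The expected cost is at most
\[
C\sum_{n,j}P_{n,j}2^jc_n\le C\sum_{n,j}c_n\kappa^{-n}2^{-j\vartheta/2}<\infty.
\]
Finally, $\sum_{j\le i}\E\Delta_{n,j}=\E G_{n,2^i}$, which tends to $\gamma_n$ as $i\to\infty$ by \eqref{eq:level}. The double series $\sum_{n,j}\E\Delta_{n,j}$ converges absolutely by \eqref{eq:mixed}. So \eqref{eq:tele} gives $\E\,\mathcal U=\Phi(\mu_T)$.
\end{proof}

\appendix
\section{Appendix: Derivatives in the measure variable}\label{app}

We use the conventions of \cite[Appendix A]{ST}. Assumption (Fun) means that there are continuous functions $\varphi_1(\mu,x)$ and $\varphi_2(\mu,x,y)$ with the following properties.

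First, they are the linear functional derivatives of $\Phi$ of orders one and two, normalised to vanish when $x=0$ or $y=0$. That is, for $\mu,\mu'\in\cP_2(\R^d)$ and $\mu(s)=(1-s)\mu+s\mu'$,
\begin{align*}
\Phi(\mu')-\Phi(\mu)&=\int_0^1\!\!\int\varphi_1(\mu(s),x)\,(\mu'-\mu)(dx)\,ds,\\
\varphi_1(\mu',x)-\varphi_1(\mu,x)&=\int_0^1\!\!\int\varphi_2(\mu(s),x,y)\,(\mu'-\mu)(dy)\,ds.
\end{align*}
Second, $\partial_\mu\Phi=\partial_x\varphi_1$ and $\partial^2_\mu\Phi=\partial_y\partial_x\varphi_2$ exist and are bounded. They are Lipschitz in the space variables, and in $\mu$ for the distance $W_2$.

For signed measures $\pi,\pi'$ of mass zero with finite second moments, set
\[
\Phi'(\mu)[\pi]=\int\varphi_1(\mu,x)\,\pi(dx),\qquad\Phi''(\mu)[\pi,\pi']=\iint\varphi_2(\mu,x,y)\,\pi(dx)\,\pi'(dy).
\]
The defining relations become
\begin{equation}\label{eq:der2}
\Phi(\mu')-\Phi(\mu)=\int_0^1\Phi'(\mu(s))[\mu'-\mu]\,ds,\qquad
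\big(\Phi'(\mu')-\Phi'(\mu)\big)[\pi]=\int_0^1\Phi''(\mu(s))[\pi,\mu'-\mu]\,ds.
\end{equation}

\begin{lemma}
Under \textup{(Fun)},
\begin{gather}
|\Phi'(\mu)[\pi]|\le C|\pi|_*,\label{eq:F1}\\
|\Phi''(\mu)[\pi,\pi']|\le C\min\big(|\pi|_*|\pi'|_1,\ |\pi|_1|\pi'|_*\big),\label{eq:F2}\\
\big|(\Phi''(\mu)-\Phi''(\mu'))[\pi,\pi']\big|\le CW_2(\mu,\mu')\,|\pi|_1|\pi'|_1,\label{eq:F3}\\
|\Phi(\mu)-\Phi(\mu')|\le C|\mu-\mu'|_*,\qquad\big|(\Phi'(\mu)-\Phi'(\mu'))[\pi]\big|\le C|\pi|_1|\mu-\mu'|_*.\label{eq:F4}
\end{gather}
\end{lemma}

\begin{proof}
The gradient of $\varphi_1(\mu,\cdot)$ is bounded and Lipschitz, which gives \eqref{eq:F1}. Put $\psi=\varphi_2(\mu,\cdot,\cdot)$, $x_t=x'+t(x-x')$ and $y_u=y'+u(y-y')$. Then
\[
\psi(x,y)-\psi(x',y)-\psi(x,y')+\psi(x',y')=\int_0^1\!\!\int_0^1\partial^2_\mu\Phi(\mu,x_t,y_u)[x-x',y-y']\,dt\,du.
\]
So the gradient of $x\mapsto\psi(x,y)-\psi(x,y')$ is bounded by $C|y-y'|$ and has Lipschitz constant at most $C|y-y'|$. It follows that $y\mapsto\int\psi(x,y)\,\pi(dx)$ has Lipschitz constant at most $C|\pi|_*$. This proves the first bound in \eqref{eq:F2}. Exchanging the roles of $x$ and $y$ proves the second.

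For \eqref{eq:F3}, apply the same identity to $\varphi_2(\mu,\cdot,\cdot)-\varphi_2(\mu',\cdot,\cdot)$, whose mixed derivative is bounded by $CW_2(\mu,\mu')$. Finally, \eqref{eq:F4} follows from \eqref{eq:der2}, \eqref{eq:F1} and \eqref{eq:F2}.
\end{proof}

\end{document}
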